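\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{OP}[Lemma]{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ti}{\mathsf{t}}
\newcommand{\origin}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}\medskip}

\begin{document}
\title{Scale-invariant random spatial networks:\\ dynamic proximity graphs and optimal trade-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}
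\maketitle

\begin{abstract}
Aldous constructed one scale-invariant random spatial network (SIRSN) and proposed two more. The Poisson line model was verified by Kendall and Kahn. We treat the remaining candidate, the dynamic proximity graph with speed exponent $\gamma\ge0$. It is a SIRSN with rectifiable routes exactly when $0<\gamma<1/2$. Aldous's further requirement that routes be locally polygonal fails for small $\gamma$. We also find how efficient a SIRSN can be. In the plane, at mean stretch $1+\eps$, the least possible network length has order $\eps^{-3/4}$ and the least possible intensity of major roads has order $\eps^{-1}$. One network attains both orders. We obtain the sharp exponents in every dimension.
\end{abstract}

\section{Introduction}
A route planner answers each query $(z,z')$ with a curve from $z$ to $z'$. Aldous \cite{A} proposed to model a road network by a random family $\RR(z,z')$ of such curves, whose law is unchanged by translations, rotations and dilations. Three numbers summarize such a family:
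\begin{itemize}
\item $\Delta$, the mean length of the route between two points at distance $1$;
\item $\ell$, the length per unit area of the routes linking a rate-$1$ Poisson process;
\item $p(1)$, the length per unit area of the \emph{major roads}, that is, of the parts of routes at distance more than $1$ from both ends.
\end{itemize}
When all three are finite the family is a \emph{scale-invariant random spatial network} (SIRSN). Section \ref{sec-setup} gives the precise definition.

The main result of \cite{A} is that a SIRSN exists. The example is a binary hierarchy of roads, made invariant by an external randomization. Two naturally invariant candidates were also proposed. The first, built from Poisson lines, is now known to be a SIRSN \cite{Ke,Ka,BCK}. The second, built from a dynamic proximity graph, has to our knowledge remained open. So has the question of how small the three statistics can be together. We strengthen the existence theorem in both directions.

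In the dynamic model, vertices arrive as a space-time Poisson process. Each is joined to its neighbors at the time of its arrival, and a road built at time $\lambda$ has speed $\lambda^{-\gamma}$. Aldous conjectured that minimum-time routes form a SIRSN for small $\gamma$ \cite[section 4.2]{A}. We prove that they do so precisely for
\[ 0<\gamma<1/2 \]
if, as in \cite{Ke,Ka}, a route may be any curve of finite length. The original axioms also ask that routes be polygonal away from their ends. We prove that for small $\gamma$ they are not, so this relaxation is necessary.

For the second question, write $\ell_*(\Delta)$ and $p_*(\Delta)$ for the infima of $\ell$ and $p(1)$ over SIRSNs in $\Reals^d$ with a given $\Delta$. We prove that, as $\Delta\downarrow1$,
\[ \ell_*(\Delta)\asymp(\Delta-1)^{-(d^2-1)/(2d)},\qquad p_*(\Delta)\asymp(\Delta-1)^{-(d-1)} . \]
In the plane the exponents are $3/4$ and $1$, and they are attained under the original axioms. The earlier result was the lower bound $\ell_*(\Delta)\ge c(\Delta-1)^{-1/2}$ of \cite[section 5.4]{A}. Improving it is posed as an open problem in \cite[section 8.2]{A}.

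\subsection{Outline of paper}
Section \ref{sec-setup} contains definitions and three general tools. Section \ref{sec-dyn} treats the dynamic model (Theorem \ref{T1}), and section \ref{sec-opt} treats the trade-off (Theorem \ref{T2}). These two sections can be read independently. Section \ref{sec-open} lists what we have not been able to prove.

\subsection{The Poisson line model}
Kendall \cite{Ke} showed that Poisson lines with power-law speeds define a geodesic metric, with unique geodesics between typical points of the plane. Kahn \cite{Ka} proved that the geodesics form a SIRSN in every dimension. Blanc, Curien and Kahn \cite{BCK} proved that in the plane they are polygonal away from their ends. Theorem \ref{T2} uses these results, and adds sharp bounds on the statistics when the speed depends only weakly on the line.

We also borrow several ideas from these papers. Perturbing speeds to prove uniqueness, and building paths by a binary recursion, come from \cite{Ke,Ka}. Bounding route length through a chain of ever faster roads, and bounding $p(1)$ by a pigeonhole argument on fast roads, come from \cite{Ka}. Lemma \ref{Lfinite} adapts an observation in \cite[section 1]{BCK}. The dynamic model brings new difficulties, because its edges are dependent and several edges share each speed.

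\subsection{Spanners}
Aldous and Lando \cite{AL} studied the shortest network on a Poisson process, not required to be scale-invariant, in which all routes have stretch at most $1+\eps$. They placed the exponent between $3/8$ and $3/4$. Our lower bound shows that $3/4$ is correct. It uses the fact that a nearly shortest path is mostly nearly parallel to its chord. This fact is used in \cite[section 5.4]{A}, and by Bhore and T\'oth \cite{BT} for worst-case Steiner spanners. The critical distance $\eps^{-1/4}$ also appears in T\'oth's bound for grid spanners without Steiner points \cite{To}.

\section{Technical setup}\label{sec-setup}
\subsection{Definitions}
We write $\origin$ for the origin, $\one=(1,0,\dots,0)$, and $B(z,r)$ for a closed ball. Length is denoted by $\len$, and integrals over curves are with respect to length. The positive constants $c,C$ may change from line to line. For the Mecke formula see \cite{LP}.

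A \emph{route} is a simple curve of finite length. Two routes are \emph{compatible} if, whenever they have two points in common, they coincide between those points. Consider random routes $\RR(z,z')=\RR(z',z)$ in $\Reals^d$, any two of which are a.s.\ compatible. Assume that their finite-dimensional distributions depend measurably on the endpoints, and are invariant under translations, rotations and dilations.

Let $(\Xi(\lambda))_{\lambda>0}$ be an independent increasing family of Poisson processes with rates $\lambda$, and let $\Xi(\infty)$ be their union. For $\lambda\le\infty$ put
\[ \EE(\lambda,r)=\bigcup_{\xi,\xi'\in\Xi(\lambda)}\RR(\xi,\xi')\setminus\big(B(\xi,r)\cup B(\xi',r)\big). \]
The \emph{intensity} of a stationary set is its mean length per unit volume. Let $p(r)$ be the intensity of $\EE(\infty,r)$; by scaling, $p(r)=p(1)r^{1-d}$. Let $\ell$ be the intensity of the union of the routes between points of $\Xi(1)$. Put $D_1=\len\RR(\origin,\one)$ and $\Delta=\Ex D_1$. The process is a \emph{SIRSN} if
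\[ 1<\Delta<\infty,\qquad \ell<\infty,\qquad p(1)<\infty . \]

A route is \emph{jagged} if each sub-arc that avoids its two ends is a finite union of segments. The definition in \cite{A} is the one above, with $d=2$ and with jagged routes.

\subsection{Three tools}
Let a curve $\sigma$ from $x$ to $y$ have length $D$, let $L=|x-y|$, and let $\phi\in[0,\pi]$ be the angle between its tangent and $y-x$. Since $\sin^2\phi\le2(1-\cos\phi)$,
\begin{equation}\label{straight}
\int_\sigma(1-\cos\phi)=D-L,\qquad \int_\sigma\sin\phi\le Q:=\sqrt{2D(D-L)} .
\end{equation}
In particular $\sigma$ stays within distance $Q$ of the line through $x$ and $y$.

The next lemma gives all our upper bounds on $p(1)$.

\begin{Lemma}\label{Lcount}
Let $\Gamma,F$ be Borel sets and $a>0$. Consider a countable family of pairwise compatible routes. Suppose that each member $\sigma$ meeting $\Gamma$ is a concatenation $\sigma^-\sigma^0\sigma^+$ with $\sigma\cap\Gamma\subset\sigma^0$ and $\len(\sigma^\pm\cap F)\ge a$. Then there are at most $(\len F/a)^2$ distinct non-empty sets $\sigma\cap\Gamma$.
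\end{Lemma}
\proof
Associate with $\sigma$ the subset $(\sigma^-\cap F)\times(\sigma^+\cap F)$ of $F\times F$, which has measure at least $a^2$. If the sets of two routes share a pair $(x,y)$, the routes coincide between $x$ and $y$, and so have the same intersection with $\Gamma$.
\qed

Finally, let $\tau$ be the mean length of the part of $\bigcup\{\RR(\origin,\xi):\xi\in\Xi(\infty),\,|\xi|>4\}$ in the annulus $\{1/2\le|z|\le1\}$.

\begin{Lemma}\label{Lell}
We have $\tau\le Cp(1)$ and, for every $L>0$,
\[ \ell\le C\big(p(1)L^{1-d}+\tau L+\Delta L^{d+1}\big). \]
\end{Lemma}
\proof
Recenter the set defining $\tau$ at the first Poisson point to arrive in $B(\origin,1/4)$. It then lies in $\EE(\infty,1/4)\cap B(\origin,2)$, which gives the first claim.

The parts of routes farther than $L$ from both ends contribute at most $p(L)$ to $\ell$. By the Mecke formula, the rest contributes at most the mean length of $\bigcup_{\xi\in\Xi(1)}\RR(\origin,\xi)\cap B(\origin,L)$. Here the points with $|\xi|\le4L$ contribute at most $C\Delta L^{d+1}$. By scaling, the others contribute at most $\sum_{k\ge0}2^{-k}L\tau$.
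\qed

\section{The dynamic proximity graph model}\label{sec-dyn}
\subsection{The model and the result}
In this section $d=2$. Fix a non-empty open subset $\AA$ of the \emph{lune} $\{z:|z|<1,\ |z-\one|<1\}$. Let $\AA(\xi,\eta)$ be its image under the orientation-preserving similarity taking $(\origin,\one)$ to $(\xi,\eta)$. The disc with diameter $[\origin,\one]$ gives the Gabriel graph, and the whole lune gives the relative neighborhood graph.

\emph{Vertices} are born at the points of a rate-$1$ Poisson process on $\Reals^2\times(0,\infty)$, independent of $\Xi$. Let $V(\lambda)$ be the set born by time $\lambda$. When $\xi$ is born, it is joined by a straight \emph{edge} to each older vertex $\eta$ such that $\AA(\xi,\eta)$ contains no vertex older than $\xi$. These edges form the \emph{star} of $\xi$. An edge $e$ born at time $\lambda$ has \emph{cost} $w(e)=\lambda^\gamma$, meaning travel time per unit length.

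Let $\GG(\lambda)\subset\Reals^2$ be the union of the edges born by time $\lambda$, and let $\GG=\bigcup_\lambda\GG(\lambda)$. A \emph{path} is a finite polygonal line in some $\GG(\lambda)$. It may turn wherever two edges meet, which is the convention suited to the compatibility axiom. For $x,y\in\GG$ let $\ti(x,y)$ be the infimum of the times of paths from $x$ to $y$.

\begin{Theorem}\label{T1}
\emph{(a)} Let $0<\gamma<1/2$. Almost surely $\ti$ extends to a continuous metric on $\Reals^2$. For each $z\ne z'$ there is a.s.\ a unique geodesic $\RR(z,z')$. These geodesics form a SIRSN, and $\Ex D_1^q<\infty$ for all $0<q<1/(2\gamma)$.

\emph{(b)} For $\gamma\ge1/2$, a.s.\ $\ti$ has no continuous extension. For $\gamma=0$ the extension is Euclidean distance, so all routes are straight and do not form a SIRSN.

\emph{(c)} The probability that $\RR(\origin,\one)$ is jagged tends to $0$ as $\gamma\downarrow0$.
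\end{Theorem}

Put $s=2\gamma$. A vertex or edge born at time $\lambda$ has \emph{scale} $\lambda^{-1/2}$, so that cost equals $\text{scale}^{-s}$. The \emph{size} of an edge is the larger of its scale and its length. Let $w(x)$ be the least cost of an edge through $x$, with $w=\infty$ off $\GG$.

Almost surely no three vertices are collinear, so two edges meet in at most one point. A given point a.s.\ lies on no edge. A \emph{junction} is a vertex or a point lying on two edges.

\subsection{The metric}
\begin{Lemma}\label{Ledges}
\emph{(i)} The mean number of edges of size at least $r$ meeting $B(\origin,R)$ is at most $C(R/r+R^2/r^2)$.

\emph{(ii)} Let $N(\lambda)$ be the number of edges of $\GG(\lambda)$ meeting $B(\origin,2)$. Then $\|N(\lambda)\|_q\le C_q\lambda^3$ for $\lambda,q\ge1$.
\end{Lemma}
\proof
By the Mecke formula, edges meeting $B(\origin,R)$ with birth time $\lambda$ and displacement $v$ have intensity
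\[ \lambda e^{-\mathrm{area}(\AA)\lambda|v|^2}(2R|v|+\pi R^2)\,d\lambda\,dv . \]
Integrating over $\{\lambda\le r^{-2}\}$ and over $\{|v|\ge r\}$ gives (i).

For (ii), let $N_{i,l}$ count those edges born in $(4^{i-1},4^i]$ for which $l$ is the least non-negative integer with $|v|\le2^{l-i}$. Then $\Ex N_{i,l}\le C(2^i+4^i)e^{-c4^l}$. Also $N_{i,l}$ is at most the square of a Poisson variable of mean $C(4^i+4^l)$. By Cauchy--Schwarz,
\[ \|N_{i,l}\|_q\le C_q(1+4^i+4^l)^2\big((2^i+4^i)e^{-c4^l}\big)^{1/(2q)} . \]
Sum over $l\ge0$ and over the integers $i$ with $4^{i-1}\le\lambda$.
\qed

In particular every star has finitely many edges.

\begin{Lemma}\label{Lholder}
Fix $R\ge1$ and $0<\beta<1$. There is a random variable $X$, with all moments finite and not depending on $\gamma$, such that the following holds whenever $s+\beta<1$. Any two vertices $x,y\in B(\origin,R)$ with $|x-y|\le1$ are joined by a path of length at most $X|x-y|^{1-\beta}$ and time at most $X|x-y|^{1-\beta-s}$.
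\end{Lemma}
\proof
The relative neighborhood graph $\mathrm{RN}(\lambda)$ of $V(\lambda)$ joins two points when their lune contains no point of $V(\lambda)$. It is contained in $\GG(\lambda)$. We first bound distances in $\mathrm{RN}(1)$, using descending chains (compare \cite{DL}).

Let $\rho\ge1$ and $n=\lceil50\rho^2\rceil$. Call a sequence of distinct points of $V(1)$ a \emph{chain} if it starts in $B(\origin,\rho)$ and its steps are strictly decreasing and at most $2\rho$. The mean number of chains with $n$ steps is $\pi\rho^2(4\pi\rho^2)^n/n!\le Ce^{-c\rho^2}$. Suppose there is none.

Start from a pair of points of $V(1)\cap B(\origin,\rho)$. Whenever a pair $(a,b)$ is not an edge of $\mathrm{RN}(1)$, replace it by $(a,z)$ and $(z,b)$, where $z\in V(1)$ lies in its lune. By induction, each member of a current pair $(a,b)$ is reached from one of the two initial points by strictly decreasing steps, all at least $|a-b|$. Erasing loops gives a chain. So all the points involved lie in $B(\origin,\rho+2\rho n)$. As this disc contains finitely many points and the distances decrease, the procedure stops. It yields a simple path in that disc with steps at most $2\rho$. Hence, with probability at least $1-Ce^{-c\rho^2}$, any two points of $V(1)\cap B(\origin,\rho)$ are joined in $\mathrm{RN}(1)$ by a path of length at most $C\rho^7$.

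Let $x_j$ be a nearest point of $V(4^j)$ to $x$. For $a\in2^{-j}\mathbb Z^2$, let $2^{-j}Y_j(a)$ be the largest distance in $\mathrm{RN}(4^j)$ from $x_j$ to $y_j$, or from $x_{j-1}$ to $x_j$, over $x,y\in B(a,2^{1-j})$. By scaling, the $Y_j(a)$ all have the same law. It has all moments, by the previous paragraph and because $V(1/4)$ meets $B(\origin,\rho)$ with probability $1-e^{-\pi\rho^2/4}$. The maximum $Y_j$ over $|a|\le R+1$ therefore has $\|Y_j\|_q\le C4^{j/q}$. So $\sum_{j\ge0}2^{-j\beta}Y_j$ has all moments.

If $2^{-k-1}<|x-y|\le2^{-k}$, go from $x$ to $y$ through $\dots,x_{k+1},x_k,y_k,y_{k+1},\dots$. This is a finite path, since $x_j=x$ and $y_j=y$ for large $j$. Edges of $\mathrm{RN}(4^j)$ cost at most $2^{js}$, so both bounds hold with $X=C\sum_j2^{-j\beta}Y_j$.
\qed

\begin{Lemma}\label{Lmetric}
Let $0\le\gamma<1/2$. Almost surely $\ti$ extends to a metric on $\Reals^2$ which induces the usual topology, and any two points are joined by a geodesic. The $\ti$-diameter of a disc has all moments. Every geodesic $\sigma$ from $x$ to $y$ has finite length and satisfies
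\begin{equation}\label{lsc}
\int_\sigma w\le\ti(x,y).
\end{equation}
\end{Lemma}
\proof
Let $x$ be interior to an edge $e$. Take vertices $a,b$ near $x$ on opposite sides of $e$. The path between them given by Lemma \ref{Lholder} is short, so it crosses $e$ near $x$. Thus $\ti(x,a)\to0$ as $a,b\to x$. The time bound of Lemma \ref{Lholder} therefore extends to points of $\GG$. This gives the continuous extension and the moments.

By Lemma \ref{Ledges}(i), $w$ is bounded below on bounded sets, so the extension is a metric with the usual topology. Choose $\theta>1$ with $\theta s<1$. By the same lemma and Borel--Cantelli, for all large dyadic $R$ no edge of scale at least $R^\theta$ meets $B(\origin,R)$. Going from $B(\origin,R/2)$ to the outside of $B(\origin,R)$ then takes time at least $R^{1-\theta s}/2$. So $\ti$ is a proper length metric, and geodesics exist by the Hopf--Rinow theorem.

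A geodesic is a uniform limit of paths whose times tend to its duration, and these paths have bounded length. Each set $\{w\le c\}$ is closed, so $\int w$ is lower semicontinuous. This gives (\ref{lsc}).
\qed

\subsection{Uniqueness of routes}
Assume $0<\gamma<1/2$ and fix $z\ne z'$. Perturbing birth times will show that all geodesics from $z$ to $z'$ have the same length in each star. Perturbing positions will show that distinct geodesics cannot do so.

\begin{Lemma}\label{Lfinite}
The intersection of a geodesic $\sigma$ with an edge $e$ is a finite union of points and segments.
\end{Lemma}
\proof
Only finitely many edges of cost at most $w(e)$ meet $\sigma$, so we may use induction on cost. An excursion of $\sigma$ away from $e$, between $x,y\in e$, has length greater than $|x-y|$ and duration at most $w(e)|x-y|$. By (\ref{lsc}) it has positive length on a cheaper edge. By induction, $\sigma$ meets the cheaper edges in finitely many points and segments. Each such segment meets $e$ at most once, so there are finitely many excursions.
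\qed

\begin{Lemma}\label{Lstar}
Almost surely, for each vertex, all geodesics from $z$ to $z'$ have the same length in its star.
\end{Lemma}
\proof
By the Mecke formula we may add a vertex $\xi$ at a fixed position, and prove the claim for its star and for almost every birth time $\lambda$. Let $\lambda$ vary in $[\lambda_1,\lambda_2]\subset(0,\infty)$. This can affect only those pairs $(a,b)$ in $V(\lambda_2)\cup\{\xi\}$ for which $\AA(a,b)$ misses $V(\lambda_1)$ and $\xi\in\{a,b\}\cup\AA(a,b)$. The mean number of such pairs is finite. So $[\lambda_1,\lambda_2]$ splits into finitely many intervals on which all the stars are constant.

On such an interval only the cost $c=\lambda^\gamma$ of the star of $\xi$ varies. Write $\ti_c$ for the metric. The function $f(c)=\ti_c(z,z')$ is a limit of infima of affine functions. So it is concave, and differentiable almost everywhere.

Let a geodesic for $\ti_{c_0}$ have length $b$ in the star. By Lemma \ref{Lfinite} it is a finite concatenation of segments in the star and of arcs whose interiors avoid the star. By (\ref{lsc}) the segments have total duration $c_0b$, and under $\ti_c$ they can be traveled in time $cb$. Off the star, $\ti_c$ and $\ti_{c_0}$ agree locally. Hence $f(c)\le f(c_0)+(c-c_0)b$. So $b=f'(c_0)$ whenever the derivative exists.
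\qed

A geodesic might reach an edge through infinitely many small edges, at a point which is not a junction. To allow for this, call a point of an edge \emph{rational} if it divides the edge in a rational ratio. Call a non-junction point $u$ of an edge $e$ an \emph{exit point} if, for rational points $y$ of other edges arbitrarily close to $u$, the restriction of $\ti(y,\cdot)$ to $e$ has a strict local minimum at $u$.

\begin{Lemma}\label{Lalg}
Almost surely the following holds for every vertex $\xi$ and every edge $e=[\xi,\eta]$ of its star. Let $\varphi$ be an integer-valued step function on the star with $\int\varphi=0$. Suppose its jumps are all at junctions, except for at most one at an exit point $u$ of $e$. Then $\varphi=0$ a.e.\ off $e$, and $\varphi$ has no jump at a junction interior to $e$.
\end{Lemma}
\proof
Parametrize each edge $[\xi,\eta']$ of the star by $\theta\in[0,1]$, starting at $\xi$. If an edge $[a,b]$ crosses its interior, then $\xi,\eta',a,b$ are distinct and the crossing is at
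\[ \theta_{\eta'ab}=\frac{\det(a-\xi,b-a)}{\det(\eta'-\xi,b-a)} . \]
Summation by parts gives
\begin{equation}\label{rel}
0=\sum_{\eta'}|\eta'-\xi|\,f_{\eta'},\qquad f_{\eta'}=n_{\eta'}+\sum_{\{a,b\}}n_{\eta'ab}\,\theta_{\eta'ab}+n\,\theta(u)1_{\{\eta'=\eta\}} .
\end{equation}
Here $n_{\eta'}$ is the value of $\varphi$ near $\eta'$, and the other integer coefficients are, up to sign, its jumps.

Let $\ZZ$ be the finite set of vertices other than $\xi,\eta$ that appear in (\ref{rel}). Build a network $\GG'$ from the Poisson process with $\ZZ\cup\{\xi,\eta\}$ removed, and then add $e$ with its cost. Let $\ti'$ be the resulting metric. Let $\mathcal X\subset e$ consist of the points on other edges of $\GG'$, together with the strict local minima on $e$ of the functions $\ti'(y,\cdot)$, for rational points $y$ of edges of $\GG'$. This set is countable.

We claim that $u\in\mathcal X$. We may assume that $u$ is on no other edge of $\GG'$. An edge belonging to just one of $\GG,\GG'$ has a removed vertex as an endpoint or in its lune. If it comes close to $u$, its length is therefore bounded below. There are finitely many such edges, and none contains $u$. So the two networks agree near $u$, and $\ti=\ti'$ between points close to $u$. The claim follows.

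Let $k\subset\Reals$ be the countable field generated by the coordinates of $\xi$ and $\eta$, by $|\eta-\xi|$, and by the numbers $\theta(x)$ for $x\in\mathcal X$. This field is determined without using the positions of $\ZZ$. By the Mecke formula, a.s.\ for every choice of $(\xi,\eta,\ZZ)$, the coordinates of $\ZZ$ are algebraically independent over $k$. We treat them as indeterminates.

The $|\eta'-\xi|^2$ with $\eta'\ne\eta$ are distinct irreducible polynomials. So their square roots, together with $1$, are linearly independent over the field $k(\ZZ)$ of rational functions. Hence every $f_{\eta'}$ vanishes. For fixed $\eta'$, the denominators of the $\theta_{\eta'ab}$ are irreducible and pairwise non-proportional, and none divides its numerator. Comparing poles shows that every $n_{\eta'ab}$ is zero. Then $n_{\eta'}=0$ for $\eta'\ne\eta$.
\qed

\begin{Proposition}\label{Punique}
Almost surely there is only one geodesic from $z$ to $z'$.
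\end{Proposition}
\proof
Suppose there are two, both parametrized by time. On a maximal interval where they differ, they give arcs $\sigma_1,\sigma_2$ with common ends $u,v$ and disjoint interiors. Exchanging the arcs gives another geodesic. By Lemma \ref{Lstar}, $\sigma_1$ and $\sigma_2$ have equal length in each star. Call a star \emph{used} if this length is positive. By (\ref{lsc}), almost every point of $\sigma_1\cup\sigma_2$ lies in a used star.

Let $x$ be interior to one arc. A used star that comes close to $x$ also meets the other arc, so it contains an edge whose length is bounded below. By Lemma \ref{Ledges}(i) there are finitely many such stars. Their union is closed, so near $x$ the arc lies in finitely many edges. It follows that an arc can enter or leave an edge only at a junction, at $u$, or at $v$.

On a used star consider $\varphi=1_{\sigma_1}-1_{\sigma_2}$. It is a non-zero step function with integral $0$. If all its jumps were at junctions, Lemma \ref{Lalg} would make it constant on one edge and zero elsewhere, which is impossible. So every used star contains $u$ or $v$ as a non-junction point. Hence at most two stars are used, and they contain the simple closed curve $\sigma_1\cup\sigma_2$. One star contains no such curve. So there are exactly two, $S\ni u$ and $S'\ni v$, and neither $u$ nor $v$ is a junction.

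Let $e\subset S$ be the edge through $u$. The two arcs must leave $u$ along $e$ in opposite directions. So for $y$ on one of the geodesics before $u$, and for $x\in e$ near $u$,
\[ \ti(y,x)=\ti(y,u)+w(e)|x-u| . \]
We have $u\ne z$, because $z\notin\GG$. Just before $u$ the geodesic avoids $e$, since the points of $e$ near $u$ are reached at later times. By (\ref{lsc}) and Lemma \ref{Lfinite}, it contains segments of other edges arbitrarily close to $u$. So $u$ is an exit point.

Lemma \ref{Lalg} now shows that $\sigma_1\cup\sigma_2$ has zero length in $S\setminus e$. By symmetry it has zero length in $S'\setminus e'$, where $e'$ is the edge through $v$. So the closed curve lies in $e\cup e'$, which is impossible.
\qed

\subsection{Completing the proof of (a)}
A sub-arc of a unique geodesic is the unique geodesic between its ends. So the routes are compatible. They are limits of near-optimal paths, hence measurable. Dilation by a factor $r$, combined with $\lambda\mapsto r^{-2}\lambda$, preserves the Poisson process and multiplies $\ti$ by $r^{1-s}$. This gives scale-invariance, and invariance under translations and rotations is clear. The segment $[\origin,\one]$ meets $\GG$ in a null set, so $\Delta>1$ by (\ref{lsc}).

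By Lemma \ref{Lell}, the next two lemmas complete the proof of Theorem \ref{T1}(a).

\begin{Lemma}
$\Ex D_1^q<\infty$ for $0<q<1/s$.
\end{Lemma}
\proof
Let $u\ge1$, and suppose $\ti(\origin,\one)\le u$ and $D_1>x$. Put $R(S)=2u(2S)^s$. If $R(S)\le x$, apply (\ref{lsc}) to the initial piece of the route of length $R(S)$. It shows that some edge of scale greater than $2S$ meets $B(\origin,R(S))$.

Let $S_0$ be the least power of $2$ with $R(S_0)\le S_0$. Then $S_0\le Cu^{1/(1-s)}$, and $R(S)/S\le(S_0/S)^{1-s}$. Given $S_{i-1}$ with $R(S_{i-1})\le x$, choose an edge $e_i$ of scale greater than $2S_{i-1}$ meeting $B(\origin,R(S_{i-1}))$. Let $S_i$ be the power of $2$ such that the older end of $e_i$ has scale in $(S_i/2,S_i]$. Stop at the first $k$ with $R(S_k)>x$, so that $S_k\ge c(x/u)^{1/s}$.

Both ends of $e_i$ have scale in $(2S_{i-1},S_i]$, so these edges have no common vertex. If $e_i=[\xi,\eta]$ is born at time $\lambda_i$, then no vertex is born in $\AA(\xi,\eta)$ during $(\lambda_i/4,\lambda_i)$. These time intervals are disjoint. By the Mecke formula, the probability of finding such edges for given $S_1,\dots,S_k$ is at most $\prod_iI_i$, where, with $R=R(S_{i-1})\le S_{i-1}$,
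\[ I_i=3S_i^{-2}\int_{S_i^{-2}}^{S_{i-1}^{-2}}\!\int_{\Reals^2}e^{-c\lambda|v|^2}(2R|v|+\pi R^2)\,dv\,d\lambda\le\frac{CR(S_{i-1})}{S_i} . \]
Thus
\[ \prod_{i=1}^kI_i\le\frac{CS_0}{S_k}\prod_{i=1}^{k-1}C\Big(\frac{S_0}{S_i}\Big)^{1-s} . \]
The sum of the last product over all sets $\{S_1,\dots,S_{k-1}\}$ is at most $\prod_{j\ge1}(1+C2^{-j(1-s)})<\infty$. Summing over $S_k$ gives
\[ \Pr\big(D_1>x,\ \ti(\origin,\one)\le u\big)\le Cu^{1/(1-s)}(u/x)^{1/s} . \]
(If $R(S_0)>x$, this bound is trivial.) Take $u$ to be a small power of $x$, and recall that $\ti(\origin,\one)$ has all moments.
\qed

\begin{Lemma}
$p(1)<\infty$.
\end{Lemma}
\proof
Let $M$ be the $\ti$-diameter of $B(\origin,2)$. Put $\lambda=\max(1,(2M)^{1/\gamma})$ and $F=\GG(\lambda)\cap B(\origin,2)$. The random variable $\lambda$ has all moments. So does $\len F\le4N(\lambda)$, by Lemma \ref{Ledges}(ii) and Cauchy--Schwarz on each event $\{2^j\le\lambda<2^{j+1}\}$. By (\ref{lsc}), a geodesic with both ends in $B(\origin,2)$ has length at most $1/2$ in $B(\origin,2)\setminus F$.

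Consider a route between points of $\Xi(\infty)$ outside $B(\origin,2)$ that meets $\Gamma=B(\origin,1)$. It crosses the annulus between the two circles before its first visit to $\Gamma$, and again after its last visit. Each crossing has length at least $1/2$ in $F$. By Lemma \ref{Lcount}, such routes have at most $4(\len F)^2$ distinct intersections with $\Gamma$. Each has length at most $\len F+1/2$. So $\EE(\infty,3)\cap\Gamma$ has finite mean length.
\qed

\subsection{The range of $\gamma$}
We prove Theorem \ref{T1}(b). Let $s\ge1$ and $A\ge1$. By Lemma \ref{Ledges}(i), for each $k\ge0$, with probability at least $1-C/A$ no edge of scale at least $A2^{-k}$ meets $B(\origin,2^{-k})$. In that case, crossing the annulus with radii $2^{-k-1}$ and $2^{-k}$ takes time at least $A^{-s}/2$. With probability at least $1-C/A$ this happens for infinitely many $k$. Letting $A\to\infty$, a.s.\ $\ti(x,y)\to\infty$ as $y\to\origin$ in $\GG$, for each $x\in\GG$.

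Now let $\gamma=0$, and put $c_0=\Ex\,\ti(\origin,\one)<\infty$. By scaling, $\ti(\origin,\one)$ has the same law as
\[ \frac1n\,\ti(\origin,n\one)\le\frac1n\sum_{i=1}^n\ti((i-1)\one,i\one) . \]
The right side tends to $c_0$ by the ergodic theorem. So $\ti(\origin,\one)\le c_0$ a.s., and equality must hold. By invariance and continuity, $\ti(x,y)=c_0|x-y|$ for all $x,y$. Taking the two ends of an edge gives $c_0=1$.
\qed

\subsection{Routes are not jagged for small $\gamma$}
We prove Theorem \ref{T1}(c). The idea is that for small $\gamma$ a route is nearly straight, so it soon leaves most of the edges it meets. Repeating this at all scales gives a point of the route near which it uses arbitrarily small edges. The recursion is modeled on fractal percolation \cite{CCD}.

Fix $0<\alpha\le1/16$. We choose, in this order, a large integer $A$, a large multiple $K$ of $4$, a small $\zeta>0$, and a small $\gamma>0$.

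A \emph{link} is a pair $(a,b)$ of distinct points; write $r=|b-a|$. Call it \emph{$0$-good} if both of the following hold.
\begin{itemize}
\item[(G1)] Any two vertices $x,y\in B(a,3r)$ are joined by a path in $B(a,4r)$, along edges shorter than $Ar$, in time at most $(Ar)^{-s}(|x-y|+\zeta r)$.
\item[(G2)] Fewer than $K/4$ of the discs $B_i=B(a+i(b-a)/K,\,10r/K)$, $0\le i<K$, meet an edge with size in $[Ar/K,Ar)$.
\end{itemize}
Fix a set of at most $CK^4$ pairs $(a',b')$ in $B(a,r/K)\times B(b,r/K)$ which approximates every pair of this product to within $r/(10K^2)$ in each coordinate. Choose it for one link, and carry it to the others by similarity. Each pair determines a \emph{row} of $K/2$ links $(c_i,c_{i+1})$, where
\[ c_i=a'+\frac{ir}{K}\,\frac{b'-a'}{|b'-a'|},\qquad K/4\le i<3K/4 . \]
A link is \emph{$(n+1)$-good} if it is $0$-good and more than half of the links in each of its rows are $n$-good. It is \emph{good} if it is $n$-good for all $n$. These conditions become stronger as $n$ increases, and there are finitely many rows. So more than half of the links in each row of a good link are good.

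\begin{Lemma}\label{Lgood}
If $A$ and then $K$ are large enough, then for each small $\zeta$ and all sufficiently small $\gamma$, a link is good with probability at least $1-\alpha$.
\end{Lemma}
\proof
Let $p_n$ be the probability of not being $n$-good. By scaling it is the same for all links, so take $r=1$. By Lemma \ref{Ledges}(i) and Markov's inequality, (G2) fails with probability at most $C/A$.

For (G1), take a finite, sufficiently dense set of vertices in $B(a,3)$. By the case $\gamma=0$ of Theorem \ref{T1}(b), we can join each pair of them by a path whose length exceeds their distance by at most $\zeta/4$. These paths stay in $B(a,4)$, and their times tend to their lengths as $\gamma\to0$. By Lemma \ref{Lholder}, every other vertex of $B(a,3)$ is joined to this set by a path whose length and time are as small as we please, uniformly in $s\le1/4$. Also $A^{-s}\to1$. So a.s.\ (G1) holds for all small $\gamma$, apart from the restriction on edge lengths. That restriction is automatic with probability at least $1-C/A$. Thus $p_0\le\alpha/2$ for large $A$ and small $\gamma$.

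By induction, being $n$-good depends only on the vertices in $B(a,2Ar)$ and their birth times. Split a row into $5A$ classes according to $i$ modulo $5A$. The links in one class are independent, and there are $m\ge K/(20A)$ of them. If $p_n\le\alpha$, then at least half of them fail to be $n$-good with probability at most $2^mp_n^{m/2}\le2^{-m}$. Therefore
\[ p_{n+1}\le\alpha/2+CK^4\cdot5A\cdot2^{-K/(20A)}, \]
which is at most $\alpha$ for large $K$.
\qed

Say that a geodesic \emph{fits} the link $(a,b)$ if its ends $x,y$ lie within $r/K$ of $a,b$, and it has zero length on edges of size at least $Ar$.

Suppose $\sigma$ fits a good link. By (\ref{lsc}) and (G1), its length is at most $|x-y|+\zeta r$. Choose $(a',b')$ approximating $(x,y)$. If $\zeta$ is small in terms of $K$, then by (\ref{straight}) the point of $\sigma$ at arc length $ir/K$ is within $r/K^2$ of $c_i$, for $K/4\le i\le3K/4$. The sub-arc between the $i$th and $(i+1)$th of these points lies in $B_i$. More than $K/4$ links of the row are good, and fewer than $K/4$ discs are hit in (G2). So one of these sub-arcs fits a good link, with $r$ replaced by $r/K$.

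With probability at least $1-\alpha-C/A$, the link $(\origin,\one)$ is good and no edge of size at least $A$ meets $B(\origin,3)$. The route $\RR(\origin,\one)$ then stays in $B(\origin,3)$, because leaving takes time at least $3A^{-s}>\ti(\origin,\one)$. So it fits the link. Iterating, we obtain nested sub-arcs shrinking to an interior point of the route. The $k$th has zero length on edges of size at least $AK^{-k}$.

If the route were jagged, then near this point it would consist of at most two segments. A line contains at most one edge and meets the others in a null set, so by (\ref{lsc}) each segment would lie in a single edge. This is a contradiction for large $k$. Since $\alpha+C/A$ is arbitrarily small, Theorem \ref{T1}(c) follows.
\qed

\section{The optimal trade-off}\label{sec-opt}
\begin{Theorem}\label{T2}
For each $d\ge2$ there are $c,C,\eps_0>0$ such that the following hold for $0<\eps\le\eps_0$.

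\emph{(a)} Every SIRSN in $\Reals^d$ with $\Delta\le1+\eps$ has
\[ \ell\ge c\,\eps^{-(d^2-1)/(2d)},\qquad p(1)\ge c\,\eps^{-(d-1)} . \]

\emph{(b)} There is a SIRSN in $\Reals^d$, with jagged routes if $d=2$, that has $\Delta=1+\eps$ and
\[ \ell\le C\eps^{-(d^2-1)/(2d)},\qquad p(1)\le C\eps^{-(d-1)} . \]
\end{Theorem}
In this section constants depend only on $d$, unless indicated.

\subsection{The lower bounds}
Put $\delta=\sqrt\eps$. Fix $L>0$, and let $\lambda=L^{-d}\delta^{1-d}$. Consider the two cylinders of radius $\delta L$ around the intervals $[0,L]$ and $[9L,10L]$ of the first axis. With probability at least $c$, each contains a point of $\Xi(\lambda)$. Choose such points $x$ and $y$, independently of the routes. By Markov's inequality, with conditional probability at least $1/2$,
\[ \len\RR(x,y)\le(1+2\eps)|x-y| . \]
On this event, (\ref{straight}) shows that the route lies in a fixed cylinder of volume $CL^d\delta^{d-1}$. It also shows that $1-\cos\phi\le20\eps$ except on a part of length at most $|x-y|/10$. So the route contains length at least $L$ which belongs to $\EE(\lambda,L)$ and makes an angle at most $C\delta$ with the first axis.

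By rotation invariance, such directions account for a fraction at most $C\delta^{d-1}$ of the intensity of $\EE(\lambda,L)$. This intensity is therefore at least
\[ cL^{1-d}\delta^{-2(d-1)} . \]
Taking $L=1$ gives the bound on $p(1)$. Taking $L=\delta^{-(d-1)/d}$, so that $\lambda=1$, gives the bound on $\ell$. This proves Theorem \ref{T2}(a).
\qed

\noindent{\bf Remark.} The bound on $\ell$ used neither scale-invariance nor compatibility. After a uniform random rotation, it applies to any stationary network on a rate-$1$ planar Poisson process with stretch at most $1+\eps$. This matches the upper bound $O(\eps^{-3/4})$ of \cite{AL}.

\subsection{Poisson lines with nearly equal speeds}
Let $s>0$ be small, and now put $\delta=\sqrt s$ and $n=2(d-1)$. Let $\mu$ be the invariant measure on lines in $\Reals^d$. The \emph{roads} are the points $(g,m)$ of a Poisson process with intensity $\delta^{-n}\mu(dg)\,dm$, where $m>0$. A road has speed $m^{-s}$. Let $\ti(x,y)$ be the infimum of $\int_\sigma m^s$ over rectifiable curves $\sigma$ from $x$ to $y$ which run along roads at almost every point.

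The speeds $v$ have intensity proportional to $v^{-1-1/s}dv$. So for $s<1/(d-1)$ the following known results apply. The infimum is attained for all $x,y$ \cite{Ke}. For given $x,y$ the minimizer is a.s.\ unique, and the minimizers form a SIRSN \cite{Ke,Ka}. Compatibility follows from uniqueness, as before. For $d=2$ the routes are jagged \cite[Theorem 1 and Figure 2]{BCK}.

\begin{Proposition}\label{Plines}
For all small $s$, this SIRSN has
\[ \Delta\le1+Cs,\qquad p(1)\le Cs^{-(d-1)},\qquad \ell\le Cs^{-(d^2-1)/(2d)} . \]
\end{Proposition}

Granting this, we prove Theorem \ref{T2}(b). Comparing the bound on $p(1)$ with part (a) gives $\Delta\ge1+cs$. So there are two values of $s$, both of order $\eps$, for which $\Delta$ lies on either side of $1+\eps$. Choose between these two networks by an independent coin toss. The result is a SIRSN, and its three statistics are the corresponding averages. A suitable bias gives $\Delta=1+\eps$.

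To prove Proposition \ref{Plines}, we show that the geodesics along a tube of length $1$ and width $\delta$ use a network of bounded mean length, away from their ends. Measure how far a line is from this tube by
\[ h(g)=1+\delta^{-1}\big(\dist(\origin,g)+\dist(\one,g)\big). \]
Then $\mu\{h\le k\}\le C(k\delta)^n$ for $k\ge1$. Let $\pi_g$ be orthogonal projection onto $g$, and give lines the metric $\rho(g,g')=\sup_{|x|\le3}|\pi_gx-\pi_{g'}x|$. The function $h$ is $2/\delta$-Lipschitz. The space of lines has dimension $n$, and a ball of radius $r\le1$ about a line meeting $B(\origin,3)$ has measure between $cr^n$ and $Cr^n$.

\begin{Lemma}\label{Lthree}
There are random variables $Z,N,U\ge1$ with the following properties. The expectation $\Ex Z^{1/2}$, and each moment of $N$ and $U$, is bounded uniformly in $s$. Moreover:

\emph{(i)} every road has $m\ge Z^{-1}h^{-(n+1)}$;

\emph{(ii)} for all $k,M\ge1$, at most $Nk^{n+1}M^2$ roads have $h\le k$ and $m\le M$;

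\emph{(iii)} for each line $g$ meeting $B(\origin,3)$ and each integer $j\ge0$, some road within distance $\delta4^{-j}$ of $g$ has $m\le Uh(g)4^{j(n+1)}$.
\end{Lemma}
\proof
The number of roads with $h\le k$ and $m\le M$ is Poisson with mean at most $Ck^nM$. Summing over dyadic ranges of $h$, the mean number of roads with $mh^{n+1}<1/z$ is at most $C/z$. This gives (i).

For (ii), let $N_{i,l}$ be the number with $h\le2^i$ and $m\le2^l$. Take $N=1+C\sum_{i,l\ge0}2^{-i(n+1)-2l}N_{i,l}$.

For (iii), let $i,j\ge0$. Take a maximal $\frac12\delta4^{-j}$-separated set among the lines that meet $B(\origin,3)$ and have $h\le2^i$. It has at most $C(2^i4^j)^n$ members. The probability that a given member has no road with $m\le u2^i4^{j(n+1)}$ within distance $\frac12\delta4^{-j}$ is at most $\exp(-cu2^i4^j)$. For $u\ge1$, the sum over all members and all $i,j$ is at most $Ce^{-cu}$.
\qed

Write $g_{xy}$ for the line through $x$ and $y$.

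\begin{Lemma}\label{Lupper}
For small $s$ and all $x,y\in B(\origin,2)$ with $|x-y|\ge1/20$,
\[ \ti(x,y)\le|x-y|\,\big(CUh(g_{xy})\big)^s . \]
\end{Lemma}
\proof
Let $L=|x-y|$. We build a curve which is the graph of a function $f:[0,L]\to\Reals^{d-1}$ over the segment $[x,y]$, following the construction of the middle-thirds Cantor set. Start with $f_0=0$.

At stage $j$ there remain $2^j$ intervals of length $L3^{-j}$, and $f_j$ is affine on each. For each such interval, apply Lemma \ref{Lthree}(iii), with this $j$, to the line containing the graph of $f_j$ there. Let $f_{j+1}$ follow the resulting road over the middle third, and interpolate linearly over the two outer thirds.

As long as the slopes are below $1/10$ and the graphs lie in $B(\origin,3)$, we have $|f_{j+1}-f_j|\le C\delta4^{-j}$ and $|f_{j+1}'-f_j'|\le C\delta(3/4)^j$. These bounds are summable. So for small $s$ the construction continues forever, with $|f_j|,|f_j'|\le C\delta$. In particular every line to which we apply the lemma has $h\le h(g_{xy})+C$.

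The limit $f$ is $C\delta$-Lipschitz. Except over the Cantor set, which is null, its graph runs along the chosen roads. Its time is at most
\[ (1+Cs)\,L\,\big(CUh(g_{xy})\big)^s\sum_{j\ge0}\frac{2^j}{3^{j+1}}\,4^{j(n+1)s} . \]
The sum is $1+O(s)$, and factors $1+O(s)$ can be absorbed into $C^s$.
\qed

\subsection{Geodesics along a tube}
Fix $q=8(12n+25)$, and put $H=(C_0UZ)^{1/q}$ for a large constant $C_0$. By Cauchy--Schwarz, $\Ex H^{q/4}\le C$. On a geodesic, $h$ and $m$ refer to the road being followed.

\begin{Lemma}\label{Lstraight}
For small $s$, every geodesic $\sigma$ from $x\in B(\origin,\delta)$ to $y\in B(\one,\delta)$ stays within $C\delta H$ of $g_{xy}$, and satisfies
\[ \len\sigma\le|x-y|(1+sH),\qquad \int_\sigma h\le CH^2 . \]
\end{Lemma}
\proof
Write $L=|x-y|$ and $D=\len\sigma=L(1+s\kappa)$. In (\ref{straight}) we have $Q\le3\delta(1+\kappa)$. The road followed at a point of $\sigma$ passes within $Q+D\sin\phi$ of both $x$ and $y$. So the average $\bar h$ of $h$ over $\sigma$ satisfies
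\[ \bar h\le3+4Q/\delta\le15(1+\kappa). \]
Since $h(g_{xy})\le3$, Lemma \ref{Lupper}, Lemma \ref{Lthree}(i) and Jensen's inequality give
\[ L(CU)^s\ge\ti(x,y)\ge Z^{-s}\int_\sigma h^{-(n+1)s}\ge Z^{-s}D\,\bar h^{-(n+1)s} . \]
Therefore $(1+s\kappa)^{1/s}\le CUZ(1+\kappa)^{n+1}$. Put $k=q+n+1$. For $s\le1/k$, the left side is at least $(1+\kappa/k)^k\ge c(1+\kappa)^k$. Hence $1+\kappa\le H$, and all three claims follow.
\qed

In particular $\Delta\le1+s\,\Ex H\le1+Cs$.

\begin{Lemma}\label{Ltube}
Let $s$ be small, and let $\Gamma$ be a closed set at distance at least $1/10$ from $\origin$ and $\one$. For any countable compatible family of geodesics from $B(\origin,\delta)$ to $B(\one,\delta)$, the length of their union in $\Gamma$ is at most $CN^2U^4H^{12n+25}$. This bound has expectation at most $C$.
\end{Lemma}
\proof
Let $\sigma$ be a member, with ends $x,y$. Let $\sigma^-$ be its initial piece, up to the first point $x'$ at distance $1/20$ from $x$. Define the final piece $\sigma^+$ symmetrically. Both pieces avoid $\Gamma$ and lie in $B(\origin,2)$. We show that each spends a definite length on a controlled set of roads.

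By Lemma \ref{Lstraight}, $h(g_{xx'})\le CH$. So Lemma \ref{Lupper} gives $\int_{\sigma^-}m^s\le W^s\len\sigma^-$, where $W=CUH$. Since $(m/W)^s\ge1+s\log(m/W)$, the function $\psi=1+\log(W/m)$ satisfies
\[ \int_{\sigma^-}\psi\ge\len\sigma^-\ge\frac1{20} . \]
We have $\psi<0$ where $m>3W$. By Lemma \ref{Lthree}(i), and because $WZ\le CH^{q+1}$, everywhere
\[ \psi\le1+\log(WZ)+(n+1)\log h\le CHh^{1/2} . \]
Thus the part of $\sigma^-$ with $h>k$ contributes at most $CHk^{-1/2}\int_\sigma h\le CH^3k^{-1/2}$ to the integral. This is at most $1/40$ if $k=C_1H^6$ with $C_1$ large.

Let $F$ be the part inside $B(\origin,2)$ of the roads with $h\le k$ and $m\le3W$. Then $\int_{\sigma^-\cap F}\psi\ge1/40$, while $\psi\le CH^4$ on $F$. So $\len(\sigma^-\cap F)\ge cH^{-4}$, and the same holds for $\sigma^+$.

By Lemma \ref{Lthree}(ii), $\len F\le CNU^2H^{6n+8}$. By Lemma \ref{Lcount}, there are at most $CN^2U^4H^{12n+24}$ distinct non-empty sets $\sigma\cap\Gamma$. Each has length at most $CH$. The expectation is bounded by Cauchy--Schwarz, since $2(12n+25)=q/4$.
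\qed

\noindent{\bf Proof of Proposition \ref{Plines}.}
The law of the geodesics is invariant under similarities. So Lemma \ref{Ltube} bounds the mean length in $\Gamma$ of geodesics from $B(a,\delta)$ to $B(b,\delta)$, whenever $2\le|a-b|\le6$ and $\Gamma$ is at distance at least $|a-b|/10$ from $a$ and $b$. Cover each of the spheres of radii $2$ and $4$ about $\origin$ by $C\delta^{1-d}$ balls of radius $\delta$, centered on that sphere.

First let $\Gamma=B(\origin,1)$. Consider a route between points of $\Xi(\infty)$ outside $B(\origin,4)$ that meets $\Gamma$. It crosses the inner sphere before its first visit to $\Gamma$, and the outer sphere after its last visit. Apply the lemma to the sub-arcs between these crossings, for each of the $C\delta^{-2(d-1)}$ pairs of balls. This gives $p(5)\le C\delta^{-2(d-1)}$, and hence the bound on $p(1)$.

Next let $\Gamma=\{1/2\le|z|\le1\}$ and $a=\origin$. Only the ball on the outer sphere now varies, so $\tau\le C\delta^{-(d-1)}$. Finally apply Lemma \ref{Lell} with $L=\delta^{-(d-1)/d}$. Each of its three terms is at most $C\delta^{-(d^2-1)/d}$.
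\qed

\section{Open problems and final discussion}\label{sec-open}
Theorem \ref{T1}(c) shows that the dynamic model behaves differently from planar Poisson lines, whose geodesics are jagged for every value of the parameter. Our proof needs routes to be nearly straight, and it says nothing about larger $\gamma$.

\begin{OP}
Are the routes of the dynamic model jagged when $\gamma$ is close to $1/2$? If so, is there a single transition?
\end{OP}

Theorem \ref{T2} determines orders of magnitude, but not constants.

\begin{OP}
In the plane, do $\eps^{3/4}\ell_*(1+\eps)$ and $\eps\,p_*(1+\eps)$ converge as $\eps\downarrow0$?
\end{OP}

Finally, Theorem \ref{T2}(b) controls the mean of $D_1$, whereas in the binary hierarchy model $D_1$ is bounded by a constant. In our construction an unusually fast road can cause a long detour.

\begin{OP}
Is there, for every $\eps>0$, a planar SIRSN with $D_1\le1+\eps$ almost surely?
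\end{OP}

\begin{thebibliography}{99}
\bibitem{A} D.~J. Aldous. Scale-invariant random spatial networks. \emph{Electron. J. Probab.} 19 (2014), no.~15. Section numbers refer to arXiv:1204.0817v1.
\bibitem{AL} D.~J. Aldous and T. Lando. The stretch-length tradeoff in geometric networks: average case and worst case study. \emph{Math. Proc. Cambridge Philos. Soc.} 159 (2015), 125--151.
\bibitem{BT} S. Bhore and C.~D. T\'oth. Euclidean Steiner spanners: light and sparse. arXiv:2206.09648.
\bibitem{BCK} G. Blanc, N. Curien and J. Kahn. Geodesics in planar Poisson roads random metric. arXiv:2407.07887.
\bibitem{CCD} J.~T. Chayes, L. Chayes and R. Durrett. Connectivity properties of Mandelbrot's percolation process. \emph{Probab. Theory Related Fields} 77 (1988), 307--324.
\bibitem{DL} D.~J. Daley and G. Last. Descending chains, the lilypond model, and mutual-nearest-neighbour matching. \emph{Adv. in Appl. Probab.} 37 (2005), 604--628.
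\bibitem{Ka} J. Kahn. Improper Poisson line process as SIRSN in any dimension. \emph{Ann. Probab.} 44 (2016), 2694--2725.
\bibitem{Ke} W.~S. Kendall. From random lines to metric spaces. \emph{Ann. Probab.} 45 (2017), 469--517.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{To} C.~D. T\'oth. Minimum weight Euclidean $(1+\varepsilon)$-spanners. arXiv:2206.14911.
\end{thebibliography}
\end{document}
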